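# On the complete determination of squeezing in relic gravitational waves from the microwave background spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillations in the temperature multipoles of the cosmic microwave background have been proposed as the signature of squeezing in relic gravitational waves. That criterion presupposes a smooth spectrum. We solve the problem with the amplitude, the squeeze parameter and the squeeze phase all treated as unknown functions of the wave number. We assume sudden decoupling and a rapid ultraviolet fall-off, and allow any smooth expansion history. We prove that the spectra $TT$, $TE$ and $EE+BB$ determine the correlation functions of the waves at all separations up to the diameter of the last scattering sphere, apart from exactly one real number. The inversion is stable, and none of the three spectra can be omitted. The effect of the undetermined number on the band-averaged squeezing falls faster than any power of the wave number. For density perturbations we obtain an exact recurrence between $TE$ and $EE$ that tests stationarity for any spectrum. Finally, we derive the asymptotic positions and heights of the gravitational wave temperature peaks, and show that a stationary background can reproduce them.

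## I. INTRODUCTION

A detection of relic gravitational waves would at once raise the question of their state. Parametric amplification in the early Universe [1] creates gravitons in pairs with opposite momenta and leaves them in a squeezed vacuum state [2]. Such a background consists of standing waves, and its variance oscillates in time. A background of independent traveling waves is stationary. Allen, Flanagan and Papa [3] showed that broad-band detectors cannot in practice see the difference. Miyauchi *et al.* [4] have recently shown that the wave packets accessible to a local detector are not squeezed at all.

Bose and Grishchuk [5] turned to the cosmic microwave background (CMB). They compared the squeezed background with a stationary one having a smooth spectrum, and found that only the former makes the temperature multipoles $C_l$ oscillate. They proposed that the peaks follow the proportion $1:3:5$ and the dips $1:2:3$. Related arguments about phase coherence are well known for density perturbations [6]. These arguments compare particular models. They do not exclude a stationary background whose spectrum itself oscillates, and they do not say how to measure squeezing when the spectrum is unknown. That is the problem we address.

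We consider the metric

$$ds^2=a^2(\eta)\left[-d\eta^2+(\delta_{ij}+h_{ij})dx^idx^j\right],\tag{1.1}$$

with $h_{ij}$ transverse and traceless. The scale factor is any known smooth positive function between decoupling, $\eta_E$, and reception, $\eta_R$. We choose units in which $\eta_R-\eta_E=1$, so the last scattering sphere has radius 1. Each mode obeys

$$h_k''+2\mathcal Hh_k'+k^2h_k=0,\qquad \mathcal H=a'/a,\tag{1.2}$$

and is fixed by $h=h_k(\eta_E)$ and $p=h_k'(\eta_E)$.

The two-point function of a homogeneous, isotropic, parity-invariant background is given by the covariance of $(h,p)$ in each interval $dk$. This is a real, symmetric, non-negative matrix of measures $d\Gamma^{hh},d\Gamma^{hp},d\Gamma^{pp}$. As in Ref. [5], the unamplified vacuum part is left out. Until Sec. VI, our only restriction on $\Gamma$ is

$$\int_0^\infty(1+k)^b\left(k^4d\Gamma^{hh}+d\Gamma^{pp}\right)<\infty\quad\text{for every }b.\tag{1.3}$$

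This allows a flat primordial spectrum with a cutoff, arbitrary oscillations, and even spectral lines.

The closest earlier inversion is that of Berera and Martin [7]. They recovered one unknown spectrum from the ordinary Sachs-Wolfe formula by means of the Bessel addition theorem, which we also use. They noted that their method does not apply to the integrated effect, and for gravitational waves the whole temperature signal is an integrated effect. Later reconstructions, scalar [8] and tensor [9], seek a single spectrum of growing modes. Decaying modes have been studied numerically [10]. Wang [11] recovers individual plane-fronted waves in Minkowski space from the integrated effect seen by an open set of observers. We know of no earlier result that recovers the whole covariance matrix from the spectra of one observer, or that identifies what these spectra miss.

We now outline the paper and its results. In Sec. II we describe squeezing in terms of $\Gamma$ and prove an estimate for correlations inside the last scattering sphere. In Sec. III we write the Sachs-Wolfe integral as a surface term plus a remainder controlled by this estimate. Section IV contains the main result: the spectra determine the correlation functions at separations up to 2, except for exactly one real number, and this suffices to determine the squeezing. Section V treats density perturbations. In Sec. VI we derive the law of peaks and dips, which replaces the proportions of Ref. [5] and shows that the peaks alone do not establish squeezing.

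Our results concern ensemble-averaged spectra in the sudden decoupling model of Ref. [5], supplemented by polarization. We do not treat finite thickness of the last scattering layer, reionization, lensing, cosmic variance, or the separation of scalar from tensor signals. Squeezing here means the correlation of opposite momenta. Since classical standing waves share this correlation, measuring it would not by itself prove a quantum origin.

## II. PROPERTIES OF A GENERAL GRAVITATIONAL WAVE BACKGROUND

### A. Squeezed and stationary backgrounds

Let decoupling occur in the matter era, where $a\propto(\eta-\eta_m)^2$. This assumption serves only to define traveling waves. The traveling wave solution for $ah_k$ is $u=e^{-ix}(1-i/x)$, with $x=k(\eta-\eta_m)$. Its amplitude in a general solution is

$$\frac{(ah_k)\bar u'-(ah_k)'\bar u}{2ik}=f_h(k)\,h+f_p(k)\,p .\tag{2.1}$$

Each $f_i$ is $e^{ik(\eta_E-\eta_m)}$ times a quadratic polynomial in $1/k$, and $f_i(-k)=\overline{f_i(k)}$. The intensity and the correlation of opposite momenta are

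$$d\mathcal N=\sum_{i,j}f_i\bar f_j\,d\Gamma^{ij},\qquad d\mathcal M=\sum_{i,j}f_if_j\,d\Gamma^{ij}.\tag{2.2}$$

For a Gaussian state with squeeze parameter $r$ one has $|d\mathcal M|=\tanh2r\;d\mathcal N$, and the argument of $d\mathcal M$ gives the squeeze phase. A stationary background has $d\mathcal M=0$. Pure standing waves have $|d\mathcal M|=d\mathcal N$.

### B. Correlations on the last scattering sphere

A spherical Bessel function $j_l$ without an argument means $j_l(k)$. We write $L=l(l+1)$. The addition theorem [12] reads

$$j_0(k\rho)=\sum_l(2l+1)j_l(k\chi)j_l(k\chi')P_l(z),\qquad \rho^2=\chi^2+\chi'^2-2\chi\chi'z.\tag{2.3}$$

Differentiating $s$ times in $z$ at $\chi=\chi'=z=1$ gives

$$\sum_{l\ge s}w_s(l)\,j_l^2={\rm const}\times k^{2s},\qquad w_s(l)=(2l+1)\frac{(l+s)!}{(l-s)!}.\tag{2.4}$$

We say that a signed measure $m$ has order $n$ if $\int k^{2n}(1+k)^bd|m|<\infty$ for every $b$. We then define

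$$\xi_l[m]=\int j_l^2\,dm,\qquad l\ge n.\tag{2.5}$$

By Eq. (2.4), this sequence belongs to the Fréchet space $\mathcal S$ of sequences that decrease faster than every power of $l$. Two facts will be used repeatedly.

**(A)** *Every sequence in $\mathcal S$ arises from a signed measure with a rapidly decreasing density.*

Indeed, $\sum(2l+1)\xi_lP_l(1-\rho^2/2)$ is a smooth radial function on the ball $\rho\le2$. Extend it to a smooth radial function of compact support, take its three-dimensional Fourier transform, and use Eq. (2.3).

**(B)** *Let $F(k)$ be even and entire, of exponential type at most 2, and polynomially bounded for real $k$. Let $F=F_0k^{2n}+O(k^{2n+2})$. Then, for all measures of order $n$,*

$$\int F\,dm=\sum_{l\ge n}b_l\,\xi_l[m],\qquad b_n=F_0\,[(2n+1)!!]^2,\tag{2.6}$$

*with polynomially bounded coefficients $b_l$.*

By the Paley-Wiener-Schwartz theorem [13], $kF(k)$ is the Fourier transform of an odd distribution supported in $[-2,2]$. Hence $F$ is the value of a distribution on $[-2,2]$ on the function $j_0(k\rho)$. Inserting Eq. (2.3) with $\chi=\chi'=1$ gives $F=\sum b_lj_l^2$. The $b_l$ are polynomially bounded because each derivative of $P_l$ on $[-1,1]$ is. The series for $j_l^2$ begins with $k^{2l}/[(2l+1)!!]^2$, so comparison of Taylor coefficients gives $b_l=0$ for $l<n$ and the stated $b_n$. Equation (2.4) justifies integration term by term.

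By Eq. (1.3) and the Cauchy-Schwarz inequality, $\Gamma^{hh},\Gamma^{hp},\Gamma^{pp}$ have orders $2,1,0$. We call

$$\xi=\left(\{\xi^{hh}_l\}_{l\ge2},\ \{\xi^{hp}_l\}_{l\ge1},\ \{\xi^{pp}_l\}_{l\ge0}\right)\in\mathcal S^3\tag{2.7}$$

the *local data* of the background. They are equivalent to the three correlation functions

$$\int j_0(k\rho)k^4d\Gamma^{hh},\qquad\int j_0(k\rho)k^2d\Gamma^{hp},\qquad\xi^{pp}(\rho)=\int j_0(k\rho)\,d\Gamma^{pp}$$

of the fields $-\nabla^2h_{ij}$ and $h'_{ij}$ at separations $\rho\le2$. To see this, apply (B) to $k^{2n}j_0(k\rho)$ in one direction and to $j_l^2/k^{2n}$ in the other.

### C. Correlations inside the sphere

The Sachs-Wolfe integral also involves interior points at later times. For $0<\chi,\chi'\le1$ and $0\le\tau\le2-\chi-\chi'$, put

$$\xi_l(\chi,\chi',\tau)=\int j_l(k\chi)j_l(k\chi')\cos k\tau\;dm .$$

Introduce the norms $\|x\|_{s,N}^2=\sum_{l\ge N}w_s(l)x_l^2$, where $N\ge s\ge2$. We shall prove

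$$\|\xi(\chi,\chi',\tau)\|_{s,N}^2\le\frac{2(\chi\chi')^{s/2-1}}{|\chi-\chi'|}\,\|\xi[m]\|^2_{s,N},\qquad
\|\xi(\chi,\chi,0)\|_{s,N}\le\chi^{s-1}\|\xi[m]\|_{s,N}.\tag{2.8}$$

The constants do not grow with $s$, and this is what makes the inversion possible.

By (B), the left sides depend only on the $\xi_l[m]$ with $l\ge N$. By (A), we may set the other entries to zero. It is therefore enough to take $N=s$.

Differentiating Eq. (2.3) $s$ times in $z$ gives

$$\sum_{l\ge s}(2l+1)\xi_l(\chi,\chi',\tau)P_l^{(s)}(z)=(\chi\chi')^sU(\tau,\rho),\qquad U=\int k^{2s}\frac{j_s(k\rho)}{(k\rho)^s}\cos k\tau\;dm .$$

The $P_l^{(s)}$ are orthogonal with weight $(1-z^2)^s$. With $\Sigma=\chi+\chi'$ and $\Delta=|\chi-\chi'|$, this yields

$$\|\xi(\chi,\chi',\tau)\|_{s,s}^2=\frac1{2\chi\chi'}\int_\Delta^\Sigma\left[\frac{(\rho^2-\Delta^2)(\Sigma^2-\rho^2)}4\right]^sU^2(\tau,\rho)\,\rho\,d\rho .\tag{2.9}$$

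The case $\chi=\chi'=1$, $\tau=0$ of this formula gives $\|\xi[m]\|_{s,s}^2$. The second inequality in (2.8) follows at once from $4\chi^2-\rho^2\le\chi^2(4-\rho^2)$.

For the first inequality, observe that $U$ obeys the radial wave equation in $2s+3$ space dimensions, with $U_\tau=0$ at $\tau=0$. Setting $V=\int_0^\tau U_\rho\,d\tau$, we have

$$V_\tau=U_\rho,\qquad U_\tau=\rho^{-2s-2}(\rho^{2s+2}V)_\rho .$$

Let $g(\rho)=(4-\rho^2)^s$ for $\rho\le2$, and $g=0$ beyond. Since $g$ does not increase,

$$\frac d{d\tau}\int_0^\infty g(\rho+\tau)(U^2+V^2)\rho^{2s+2}d\rho=\int_0^\infty g'(\rho+\tau)(U-V)^2\rho^{2s+2}d\rho\le0 .$$

Using $V=0$ at $\tau=0$, and $\rho\le2$ in the initial integral, we find

$$\int_0^\infty g(\rho+\tau)\,U^2(\tau,\rho)\,\rho^{2s+2}d\rho\le4^{s+1}\|\xi[m]\|^2_{s,s}.\tag{2.10}$$

In the range $\Delta\le\rho\le\Sigma$ one has

$$\rho^2-\Delta^2\le\frac{4\chi\chi'}{\Sigma^2}\rho^2,\qquad \Sigma^2-\rho^2\le\frac\Sigma2\left[4-(\rho+\tau)^2\right],\qquad\rho\le\frac{\rho^2}\Delta .$$

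It suffices to check the middle inequality at $\tau=2-\Sigma$, where it reduces to $(\Sigma-\rho)^2(2-\Sigma)\ge0$. Insert these bounds in Eq. (2.9), and use Eq. (2.10) together with $2\chi\chi'/\Sigma\le\sqrt{\chi\chi'}$. This proves (2.8).

We call a family of functions an *interior term* if it has the form

$$R_l(k)=\int_0^1\frac{d\chi}{\chi^2}\,j_l(k\chi)\int_0^{1-\chi}\cos k\tau\;d\kappa_\chi(\tau).\tag{2.11}$$

Here the real measures $\kappa_\chi$ are independent of $l$ and $k$, and their total variation is bounded uniformly in $\chi$. If $R_l$ and $\tilde R_l$ are interior terms, then for $s\ge8$

$$\Big\|\int R_l\,j_l\,dm\Big\|_{s,N}+\Big\|\int R_l\tilde R_l\,dm\Big\|_{s,N}\le\frac c{\sqrt s}\,\|\xi[m]\|_{s,N},\tag{2.12}$$

with $c$ independent of $s$, $N$ and $m$. To see this, write the product of two cosines as a sum, and apply (2.8) under the integrals. The remaining factors are

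$$\int_0^1\frac{\chi^{s/4-5/2}}{\sqrt{1-\chi}}d\chi=O(s^{-1/2}),\qquad\int_0^1\!\!\int_0^1\frac{(\chi\chi')^{s/4-5/2}}{\sqrt{|\chi-\chi'|}}d\chi\,d\chi'=O(s^{-3/2}).$$

## III. TEMPERATURE AND POLARIZATION PRODUCED BY THE BACKGROUND

### A. The four spectra

Along the line of sight put $q(\chi)=h_k(\eta_R-\chi)$ and $v(\chi)=h_k'(\eta_R-\chi)$. For sudden decoupling, the source of polarization is proportional to $p$ [14]. The standard transfer functions [15], for $l\ge2$, become

$$T_l=L\int_0^1v(\chi)\frac{j_l(k\chi)}{(k\chi)^2}d\chi,\qquad E_l=p\,\epsilon_l,\qquad B_l=p\,\beta_l,\tag{3.1}$$

$$\epsilon_l=\left(\frac{L+2}{k^2}-2\right)j_l+\frac{2j_l'}k,\qquad\beta_l=2j_l'+\frac{4j_l}k .\tag{3.2}$$

We have divided out known nonzero factors that do not depend on $k$, including the efficiency with which polarization is generated. Writing $T_l=-A_lh+Y_lp$, we obtain

$$C_l^{EE}=\int\epsilon_l^2\,d\Gamma^{pp},\qquad C_l^{BB}=\int\beta_l^2\,d\Gamma^{pp},\tag{3.3}$$

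$$C_l^{TE}=-\int A_l\epsilon_l\,d\Gamma^{hp}+\int Y_l\epsilon_l\,d\Gamma^{pp},\tag{3.4}$$

$$C_l^{TT}=\int A_l^2\,d\Gamma^{hh}-2\int A_lY_l\,d\Gamma^{hp}+\int Y_l^2\,d\Gamma^{pp}.\tag{3.5}$$

Solutions of Eq. (1.2) with fixed data at $\eta_E$ are even entire functions of $k$. They have type $\eta-\eta_E$ and are polynomially bounded for real $k$. Hence each kernel in Eqs. (3.3)-(3.5) is even, polynomially bounded, and of type at most 2.

At small $k$ we have $Y_l=O(k^{l-2})$ and $\beta_l=O(k^{l-1})$, while

$$\epsilon_l\simeq\frac{(l+1)(l+2)}{(2l+1)!!}k^{l-2},\qquad A_l\simeq\frac{L\,k^l}{(2l+1)!!}\int_0^1\frac{\chi^{l-2}\,d\chi}{a^2(\eta_R-\chi)}\int_{\eta_E}^{\eta_R-\chi}a^2d\eta .\tag{3.6}$$

The second formula follows from $(a^2h_k')'=-k^2a^2h_k$. Both leading coefficients are positive for every $l$ and every scale factor.

By (B), each multipole is thus a continuous linear function of the local data. By Eq. (2.4), the spectra belong to $\mathcal S$. Together with (A) and the closed graph theorem, this shows that each spectrum is a continuous linear map from $\mathcal S^3$ to $\mathcal S$.

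### B. The Sachs-Wolfe integral as a surface term

The function $J=j_l(k\chi)$ satisfies

$$LJ/\chi^2=J_{\chi\chi}+2J_\chi/\chi+k^2J.\tag{3.7}$$

Equation (1.2) gives $q_\chi=-v$ and $v_\chi=k^2q+2\mathcal Hv$. Put $\gamma=1/\chi-\mathcal H$. Then

$$v_{\chi\chi}-2(v/\chi)_\chi+k^2v=-2(\gamma v)_\chi .$$

We insert Eq. (3.7) in Eq. (3.1) and integrate by parts twice. The terms at $\chi=0$ vanish for $l\ge2$, and we obtain the exact identity

$$T_l=-h\,j_l+p\left[\frac{j_l'}k+\frac{2\gamma(1)j_l}{k^2}\right]-2\int_0^1\left[\gamma\,q+(\gamma_\chi+2\mathcal H\gamma)\frac v{k^2}\right]j_l(k\chi)\,d\chi .\tag{3.8}$$

Take the solution with $(h,p)=(1,0)$. The transformation operator of Sturm-Liouville theory [16], applied to $ah_k$, gives

$$ah_k=a(\eta_E)\left[\cos kt+\int_0^tK(t,\tau)\cos k\tau\,d\tau\right],\qquad t=\eta-\eta_E=1-\chi,$$

with $K$ continuous and independent of $k$. So $q$ is a superposition of $\cos k\tau$ with $\tau\le1-\chi$ and bounded total weight. The same holds for $v/k^2=-a^{-2}\int_{\eta_E}^\eta a^2h_k\,d\eta$. The coefficients in the integral in Eq. (3.8) are $O(\chi^{-2})$. Consequently

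$$A_l=j_l+R_l,\tag{3.9}$$

where $R_l$ is an interior term.

Integrating Eq. (3.7) also gives $j_l'/k=\int_0^1(L/k^2-\chi^2)j_l(k\chi)d\chi$. Therefore

$$\epsilon_l=\left(\frac{L+2}{k^2}-2\right)j_l+\frac L{k^2}R^{(1)}_l+R^{(2)}_l,\tag{3.10}$$

where $R_l^{(1)}$ and $R_l^{(2)}$ are also interior terms.

## IV. RECOVERING THE BACKGROUND FROM THE SPECTRA

Equations (3.3)-(3.5) form a triangular system. We solve it for $\xi^{pp}$, then $\xi^{hp}$, then $\xi^{hh}$.

### A. The polarization spectra

The polarization in a given direction is proportional to $m^im^jh'_{ij}$ on the last scattering sphere, where $\mathbf m=(\mathbf e_\theta+i\mathbf e_\varphi)/\sqrt2$. For two directions on one meridian, at an angle $\theta$, its correlation with its complex conjugate is proportional to [17]

$$\sum_{l\ge2}(2l+1)(C_l^{EE}+C_l^{BB})\,d^l_{22}(\theta),\qquad d^l_{22}=\cos^4(\theta/2)\,P^{(0,4)}_{l-2}(\cos\theta).$$

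Let $\mathbf n$ point along the chord between the two points, whose length is $\rho=2\sin(\theta/2)$. The correlator of $h'_{ij}$ is built from $\delta_{ij}$ and $n_i$, with coefficients depending on $\rho$. Since $\mathbf m$ and $\mathbf m'$ are null, only three contractions survive:

$$(\mathbf m\cdot\bar{\mathbf m}')^2,\qquad(\mathbf m\cdot\bar{\mathbf m}')(\mathbf n\cdot\mathbf m)(\mathbf n\cdot\bar{\mathbf m}'),\qquad(\mathbf n\cdot\mathbf m)^2(\mathbf n\cdot\bar{\mathbf m}')^2 .$$

We have $\mathbf m\cdot\bar{\mathbf m}'=\cos^2(\theta/2)$ and $\mathbf n\cdot\mathbf m=\mathbf n\cdot\bar{\mathbf m}'=\cos(\theta/2)/\sqrt2$. Each contraction is therefore $\cos^4(\theta/2)$ times its value for two parallel lines of sight perpendicular to the chord.

For parallel lines of sight, a wave with direction cosine $\mu$ enters with weight proportional to $(1+\mu)^4+(1-\mu)^4$. Its azimuthal average is a Bessel function $J_0$. Hence

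$$\Phi(\rho)\equiv\sum_{l\ge2}(2l+1)(C_l^{EE}+C_l^{BB})P^{(0,4)}_{l-2}\!\left(1-\tfrac12\rho^2\right)=\int d\Gamma^{pp}\!\int_0^1(1+6\mu^2+\mu^4)J_0\!\left(k\rho\sqrt{1-\mu^2}\right)d\mu .\tag{4.1}$$

The normalization is fixed by $k\to0$, where only $l=2$ contributes and $5\epsilon_2^2=16/5$.

Without the factor $1+6\mu^2+\mu^4$, the inner integral would be $j_0(k\rho)$. This factor multiplies the coefficient of $\rho^n$, for even $n$, by

$$1+\frac6{n+3}+\frac3{(n+3)(n+5)}=\frac{(n+6)(n+8)}{(n+3)(n+5)} .$$

The reciprocal is $1+\frac32\left[\frac1{n+6}-\frac5{n+8}\right]$. We arrive at the explicit inversion formula

$$\xi^{pp}(\rho)=\Phi(\rho)+\frac32\int_0^1(t^5-5t^7)\,\Phi(t\rho)\,dt,\qquad0\le\rho\le2.\tag{4.2}$$

The forward map has the same form, with kernel $5t^2-t^4$. Both maps preserve smooth functions of $\rho^2$, and they are mutually inverse on polynomials, hence on all such functions. Thus $\xi^{pp}\mapsto C^{EE}+C^{BB}$ is a bijection of $\mathcal S$.

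### B. The cross-correlation and temperature spectra

The last term in Eq. (3.4) is now known. To study the first term, put $m=\Gamma^{hp}$, $x=\xi[m]$ and $e=\xi[m/k^2]$.

We use the recurrence $(2l+1)j_l/k=j_{l-1}+j_{l+1}$ and Lommel's integral [12],

$$2\int_0^1\chi^2j_l^2(k\chi)\,d\chi=j_l^2-j_{l-1}j_{l+1}.$$

Together they give

$$(2l+1)^2e_l=x_{l-1}+2x_l+x_{l+1}-4\int_0^1\chi^2\,\xi_l(\chi,\chi,0)\,d\chi .\tag{4.3}$$

By (2.8), the norm of the last term is at most $4\|x\|_{s,N}/(s+2)$.

For fixed $s$ and $l\to\infty$, we have $w_{s+2}(l)/w_s(l)\sim L^2$ and $w_s(l+1)/w_s(l)\to1$. So for all $N$ beyond some $N(s)$,

$$\|Ly\|_{s,N}\le2\|y\|_{s+2,N}\ \text{ for every sequence } y,\qquad\|e\|_{s+2,N}\le c\,\|x\|_{s,N-1},\tag{4.4}$$

with $c$ independent of $s$.

Now multiply Eq. (3.9) by Eq. (3.10) and integrate. The part without interior terms is $(L+2)e_l-2x_l$. Every other part is of one of two kinds:

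- a sequence of the form (2.12) for the measure $m$;
- $L$ or $L+2$ times such a sequence for the measure $m/k^2$.

To the second kind we apply (2.12) with $s+2$ in place of $s$, and then (4.4). All these parts have norm at most $cs^{-1/2}\|x\|_{s,N-1}$. Using Eq. (4.3) and $(L+2)/(2l+1)^2\to1/4$, we find

$$-\frac23\int A_l\epsilon_l\,dm=x_l-\frac{x_{l-1}+x_{l+1}}6+\delta_l,\qquad\|\delta\|_{s,N}\le\frac c{\sqrt s}\|x\|_{s,N-1},\tag{4.5}$$

after increasing $N(s)$ if necessary.

The temperature spectrum is simpler. For $m=\Gamma^{hh}$ and $x=\xi[m]$, Eqs. (3.9) and (2.12) give

$$\int A_l^2\,dm=x_l+\delta_l,\qquad\|\delta\|_{s,N}\le\frac c{\sqrt s}\|x\|_{s,N}.\tag{4.6}$$

Put $d=1$ for Eq. (4.5) and $d=0$ for Eq. (4.6). Both systems have equations labeled by $l\ge2$ and unknowns $x_n$ with $n\ge2-d$. They share two properties.

1. Equation $l$ contains only the $x_n$ with $n\ge l-d$, and the coefficient of $x_{l-d}$ is nonzero. This follows from (B) and Eq. (3.6).
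2. For all large $s$ and all $N\ge N(s)$, the equations have the form $x-Sx=y$, with $\|Sx\|_{s,N}\le\frac12\|x\|_{s,N-d}$. In Eq. (4.5) the two neighboring entries contribute $1/3+o(1)$ to this bound.

Let $y\in\mathcal S$, and fix such $s$ and $N$. If $d=1$, assign any value to $x_{N-1}$. Extended by continuity, the map $x\mapsto y+Sx$ is a contraction on the tails $\{x_l\}_{l\ge N}$ of finite norm. Its iteration converges to the unique tail that solves the equations with $l\ge N$.

This tail lies in $\mathcal S$. Indeed, take $s'>s$ and $N'\ge\max(N,N(s'))$, and keep the entries below $N'$ fixed. The same argument gives a solution on $l\ge N'$ with finite $s'$-norm. By uniqueness in the $s$-norm on $l\ge N'$, it coincides with the solution already found.

Finally, by the first property, the equations $l=N-1,\dots,2$ determine the remaining entries one at a time. Both systems are therefore solvable in $\mathcal S$ for every right side, and the solution contains exactly $d$ free parameters. So $TE$ determines $\xi^{hp}$ up to one number. Once this number is chosen, $TT$ determines $\xi^{hh}$ uniquely.

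### C. What is determined and what is not

We have established the following result.

> *For every smooth positive scale factor, the four spectra depend only on the local data. The map*
> $$\xi\ \longmapsto\ C=\left(C^{TT},\,C^{TE},\,C^{EE}+C^{BB}\right)$$
> *takes $\mathcal S^3$ onto $\mathcal S^3$, and its kernel is exactly one-dimensional. The kernel is spanned by an element $\zeta$ that depends only on $a(\eta)$ and has $\zeta^{pp}=0$. Two backgrounds obeying Eq. (1.3) have the same four spectra if and only if their local data differ by $\lambda\zeta$ for some real $\lambda$.*

The inversion is stable in the following sense. The map is continuous and onto, so the open mapping theorem gives, for every $n$, constants $n'$ and $c$ such that

$$\inf_\lambda\ \sup_l\,(1+l)^n|\xi_l-\lambda\zeta_l|\ \le\ c\,\sup_l\,l^{n'}|C_l| .\tag{4.7}$$

Errors are thus amplified by at most a power of $l$. Unlike the recovery of a spectrum at individual wave numbers [7], no analytic continuation is involved. We have not computed the constants.

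The result is sharp for physical backgrounds too. By (A), any element of $\mathcal S^3$ comes from a matrix of signed measures with rapidly decreasing densities. Adding a large enough rapidly decreasing multiple of the unit matrix makes it non-negative. Hence every element of $\mathcal S^3$ is the difference between the local data of two physical backgrounds. The ambiguity $\zeta$ therefore really occurs. Also, two backgrounds can agree in any two of the three spectra and differ in the third.

### D. Measuring the squeezing

Suppose $\eta_E-\eta_m<1$; in the model of Ref. [5] this number is about $0.03$. Take a nonzero, even, non-negative Schwartz function $\omega(k)$ whose Fourier transform is supported in $|\rho|\le2-2(\eta_E-\eta_m)$. Form the windows

$$W_\pm(k)=(k/k_0)^8\left[\omega(k-k_0)\pm\omega(k+k_0)\right],\qquad k_0\ge1,$$

and the band averages

$$\mathcal N(k_0)=\int W_+\,d\mathcal N,\qquad\mathcal M(k_0)=\int W_+\,{\rm Re}\,d\mathcal M+i\int W_-\,{\rm Im}\,d\mathcal M .\tag{4.8}$$

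A stationary background has $\mathcal M(k_0)=0$, whatever its spectrum. Since $|W_-|\le W_+$, the ratio $|\mathcal M|/\mathcal N$ never exceeds the supremum of $\tanh2r$. It is the band average of $\tanh2r$, with the squeeze phase taken into account.

By the properties of $f_i$ in Sec. II A, every kernel in Eq. (4.8) is even, entire, of type at most 2, and $O(k^4)$ at the origin. By (B), $\mathcal N(k_0)$ and $\mathcal M(k_0)$ are linear functions of the local data. Their values on $\zeta$ are $O(k_0^{-n})$ for every $n$, because $\zeta$ is represented by fixed, rapidly decreasing densities.

It remains to bound $\lambda$. By Sec. IV B we can normalize $\zeta$ so that $\zeta^{hp}_{l_0}=1$ at one fixed multipole $l_0\ge2$. Every physical background satisfies $(\xi^{hp}_{l_0})^2\le\xi^{hh}_{l_0}\xi^{pp}_{l_0}$. Applying this to both $\xi$ and $\xi+\lambda\zeta$, and dropping the index $l_0$, we get

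$$|\lambda|\le\sqrt{\xi^{hh}\xi^{pp}}+\sqrt{(\xi^{hh}+|\lambda\zeta^{hh}|)\,\xi^{pp}},\qquad\text{hence}\qquad|\lambda|\le4\sqrt{\xi^{hh}\xi^{pp}}+|\zeta^{hh}|\,\xi^{pp}.$$

Therefore any two backgrounds with the same spectra satisfy, for every $n$,

$$|\mathcal N_1(k_0)-\mathcal N_2(k_0)|+|\mathcal M_1(k_0)-\mathcal M_2(k_0)|\le c_n\,k_0^{-n}\left(\xi^{hh}_{l_0}+\xi^{pp}_{l_0}\right).\tag{4.9}$$

The right side may be evaluated for either background, and $c_n$ depends only on $n$, $a(\eta)$ and $\omega$.

The spectra thus fix the band-averaged intensity, squeeze parameter and squeeze phase, up to the error (4.9). In particular, if $|\mathcal M(k_0)|$ exceeds the right side of (4.9) in a single band, then no stationary background obeying Eq. (1.3) can produce the same spectra.

## V. DENSITY PERTURBATIONS AND A RECURRENCE FOR THE $C_l$

For density perturbations, sudden decoupling with constant potentials afterwards leaves only surface terms. Let $F$ be the amplitude of the effective temperature at $\eta_E$, and $G$ that of the plasma velocity. After known factors are divided out [15],

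$$T_l=Fj_l+Gj_l',\qquad E_l=Gj_l/k .$$

Assume that the measures $m_1=\Gamma^{FF}$, $m_2=\Gamma^{FG}/k$ and $m_3=\Gamma^{GG}/k^2$ have order 2. Then

$$C_l^{EE}=\xi_l[m_3],\qquad C_l^{TE}=\xi_l[m_2]+\int kj_lj_l'\,dm_3,\tag{5.1}$$

$$C_l^{TT}=\xi_l[m_1]+2\int kj_lj_l'\,dm_2+\int k^2j_l'^2\,dm_3 .\tag{5.2}$$

The Bessel recurrences give two expressions for the same product:

$$kj_lj_{l+1}=lj_l^2-kj_lj_l'=(l+2)j_{l+1}^2+kj_{l+1}j_{l+1}' .$$

Hence, for all $l\ge2$,

$$C^{TE}_l+C^{TE}_{l+1}-l\,C^{EE}_l+(l+2)\,C^{EE}_{l+1}=\xi_l[m_2]+\xi_{l+1}[m_2].\tag{5.3}$$

An alternating sum over $l$ recovers $\xi_l[m_2]$. By (B), the last two terms in Eq. (5.2) are then known, and so is $\xi_l[m_1]$. All three sequences are determined for $l\ge2$, with no free parameter.

For free sound waves, $G$ is proportional to $F'/k$, and stationarity implies $\Gamma^{FG}=0$. The left side of Eq. (5.3) then vanishes for every $l$, whatever the spectrum. Conversely, its vanishing implies $\xi_l[m_2]=0$ for all $l\ge2$. Standing sound waves have $\Gamma^{FG}\propto\sin2kr_s$, where $r_s$ is the sound horizon, and the left side measures this correlation directly.

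## VI. POSITIONS AND HEIGHTS OF THE PEAKS AND DIPS

We return to gravitational waves and examine the temperature peaks. Approximate analytic treatments are given in Refs. [14,18]. The geometric origin of the period, and the phase shift caused by projection, are known for acoustic peaks [19]. Here we need a full-sky formula with a controlled error that covers both kinds of background.

In place of Eq. (1.3), assume that $k^4d\Gamma^{hh}+d\Gamma^{pp}$ is finite on bounded intervals and that, at large $k$,

$$\frac{d\Gamma^{hh}}{dk}=\frac{1+{\rm Re}\,\alpha_1e^{2ik\eta_*}}{k^3},\qquad\frac{d\Gamma^{hp}}{dk}=\frac{{\rm Re}\,\alpha_2e^{2ik\eta_*}}{k^2},\qquad\frac{d\Gamma^{pp}}{dk}=\frac{1+{\rm Re}\,\alpha_3e^{2ik\eta_*}}{k},\tag{6.1}$$

with errors $O(1/k)$ in the numerators. The $\alpha_i$ are constants and $0<\eta_*<1$. Put $\eta_*=\sin(\theta/2)$ and $\nu=l+\frac12$.

Bounded intervals of $k$ contribute less than any power of $1/l$. We shall use the Weber-Schafheitlin integrals [12],

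$$\int_0^\infty k^{-n}j_l^2\,dk=I_n\,\nu^{-n-1}\left[1+O(l^{-2})\right],\qquad I_1=\tfrac12,\quad I_3=\tfrac13,\quad I_5=\tfrac4{15}.\tag{6.2}$$

The same estimate holds for $n=4$ with its own constant. It also bounds the integrals of $j_l'^2$, since $j_l'$ is a bounded combination of $j_{l\pm1}$.

We first show that $T_l=-hj_l+pj_l'/k$, up to terms whose root mean square is $O(l^{-3})$. Uniformly in $\chi$, the variances of $q$ and $v$ per unit $k$ are $O(k^{-3})$ and $O(k^{-1})$. The terms in Eq. (3.8) that contain $1/k^2$ are then $O(l^{-3})$, by Eq. (6.2) with $n=5$. For the one inside the integral, rescaling $k$ supplies a factor $\chi^2$, which cancels the singular coefficient.

In the remaining integral we use Eq. (3.7) once more. With $Q=\chi^2\gamma q$,

$$L\int_0^1\gamma qJ\,d\chi=\left[QJ_\chi-Q_\chi J+2QJ/\chi\right]_{\chi=1}+\int_0^1J\left[Q_{\chi\chi}-2(Q/\chi)_\chi+k^2Q\right]d\chi .$$

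Because $q_{\chi\chi}+k^2q=-2\mathcal Hv$, the last bracket is bounded by a constant times $|q|+|v|$. By Eq. (6.2) with $n=1$, the right side has root mean square $O(l^{-1})$. This proves the assertion.

The two leading terms have root mean square $O(l^{-2})$. The neglected terms, and the errors in Eq. (6.1), therefore change $C_l^{TT}$ by $O(l^{-5})$.

For the oscillating parts we need, with $n=3,5$,

$$\int_0^\infty k^{-n}e^{2ik\eta_*}j_l^2\,dk=\frac12\left[\frac{\cos(\theta/2)}\nu\right]^{n+1}\sqrt{\frac\pi{2\nu\sin\theta}}\;e^{i(\nu\theta+\pi/4)}\left[1+O(1/l)\right].\tag{6.3}$$

To derive this, cut off small $k$ smoothly and insert

$$j_l^2=\frac12\int_0^\pi j_0\!\left(2k\sin\tfrac\vartheta2\right)P_l(\cos\vartheta)\sin\vartheta\,d\vartheta .$$

The integral over $k$ is a smooth function of $\cos\vartheta$ except at $\vartheta=\theta$, so only a neighborhood of that point matters. There we use the standard expansion of $P_l$, whose first term is $[2/(\pi\nu\sin\vartheta)]^{1/2}\cos(\nu\vartheta-\pi/4)$. The only phase with a stationary point is $2k[\eta_*-\sin(\vartheta/2)]+\nu\vartheta$. This point is $\vartheta=\theta$, $k=\nu/\cos(\theta/2)$, and the Hessian determinant there is $-\cos^2(\theta/2)$. The stationary phase formula [13] gives Eq. (6.3).

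The other kernels reduce to $j_l^2$ through

$$j_lj_l'=\tfrac12(j_l^2)',\qquad j_l'^2=\tfrac12(j_l^2)''+\frac{(j_l^2)'}k+\left(1-\frac L{k^2}\right)j_l^2 .$$

After integration by parts, they multiply the leading oscillating result by $-i\eta_*$ and $-\eta_*^2$, respectively. The non-oscillating part is $(2I_3-I_5)\nu^{-4}=2/(5\nu^4)$. Collecting terms,

$$C_l^{TT}=\frac2{5\nu^4}\left\{1+\frac54\cos^4\frac\theta2\sqrt{\frac\pi{2\nu\sin\theta}}\;{\rm Re}\left[\alpha\,e^{i(\nu\theta+\pi/4)}\right]+O(1/l)\right\},\qquad\alpha=\alpha_1+2i\eta_*\alpha_2-\eta_*^2\alpha_3 .\tag{6.4}$$

Consider a squeezed background with a flat primordial spectrum, in which the amplified part of $ah_k$ behaves as $\sin k(\eta-\eta_e)$. Then $\eta_*=\eta_E-\eta_e$ and $(\alpha_1,\alpha_2,\alpha_3)=(-1,-i,1)\tanh2r$, so that

$$\alpha=-(1-\eta_*)^2\tanh2r.\tag{6.5}$$

Subtracting Eq. (6.4) at neighboring multipoles shows that, for $r>0$, all sufficiently high extrema lie within $\frac12+o(1)$ of

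$$\text{Peaks:}\quad l+\frac12=\frac{2\pi}\theta\left(n+\frac38\right),\qquad\text{Dips:}\quad l+\frac12=\frac{2\pi}\theta\left(n-\frac18\right),\tag{6.6}$$

with integer $n$. The same holds for the conventionally normalized $l(l+1)C_l$. The peaks thus belong asymptotically to the series $3:11:19:\dots$ and the dips to $7:15:23:\dots$. The factor relating wave numbers to multipoles, which was fitted in Ref. [5], is now explicit.

For the example of Ref. [5], with $z_{eq}=10^4$ and $z_{dec}=10^3$, we have $\eta_*=0.02748$ and $2\pi/\theta=114.3$. With no adjustable parameter, the peaks compare as follows.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| Eq. (6.6) | 157 | 271 | 385 | 500 | 614 | 728 | 843 |
| Numerical values in Ref. [5] | 161 | 269 | 381 | 494 | 609 | 723 | 839 |

The dips approach their asymptotic positions more slowly. Those reported in Ref. [5] lie above Eq. (6.6) by about 37 at $n=1$ and about 11 at $n=7$.

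Now consider a stationary background with a modulated spectrum, $\alpha_1=\alpha_3=-b$ and $\alpha_2=0$. It has $\alpha=-b(1-\eta_*^2)$, which equals the value (6.5) when

$$b=\frac{1-\eta_*}{1+\eta_*}\tanh2r .\tag{6.7}$$

Since $b<1$, this spectrum is positive, even in the limit of infinite squeezing. A background with no squeezing at all therefore reproduces the asymptotic positions and heights of the temperature peaks.

The peaks indicate squeezing only if the spectrum is assumed to be smooth. With the polarization spectra included, Sec. IV shows that this assumption is no longer needed.
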